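\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\QGS}{\mathrm{QGS}}
\newcommand{\br}{\mathrm{br}}

\title[The quadratic Green--Sanders example]{A short proof that the quadratic Green--Sanders example has $\VC_2$-dimension at most $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terry and Wolf conjectured that the quadratic Green--Sanders example has bounded $\VC_2$-dimension. Gladkova proved this, with the bound $501$, using a bipartite Ramsey theorem and a long case analysis. We give a short, self-contained greedy argument with the bound $8$. It works over every field and for every sequence of quadratic polynomials. We also give a short proof of Gladkova's lower bound $3$.
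\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $Q_1,\dots,Q_N\colon F^n\to F$ be polynomials of degree at most $2$. Put
\begin{equation}\label{eq:A}
A=\{x\in F^n:\ Q_1(x)=\dots=Q_{t-1}(x)=0\text{ and }Q_t(x)=1\text{ for some }t\}.
\end{equation}
The \emph{quadratic Green--Sanders example} $\QGS(p,n)$ is the following special case: $F=\F_p$ with $p$ odd, $N=n$, and $Q_t(x)=x^TM_tx$, where the $M_t$ are symmetric matrices all of whose nontrivial linear combinations are invertible. Terry and Wolf \cite{TW} introduced it as an analogue of a linear example of Green and Sanders \cite{GS}.

A \emph{pattern} is a matrix $S$ of signs $+$ and $-$. Given points $x_i$ indexed by its rows and points $y_j$ indexed by its columns, we say that $z$ \emph{realises} $S$ if
\[
x_i+y_j+z\in A\iff S_{ij}=+\qquad\text{for all }i,j.
\]
The \emph{$\VC_2$-dimension} $\VC_2(A)$ is the largest $k$ for which there are $x_1,\dots,x_k$ and $y_1,\dots,y_k$ such that every $k\times k$ pattern is realised by some $z$.

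\subsection*{Previous results}
Terry and Wolf \cite[version 2, Conjecture 5.24]{TW} conjectured that $\QGS(p,n)$ has bounded $\VC_2$-dimension. Gladkova \cite[Theorem 1.7]{G} confirmed this by proving
\begin{equation}\label{eq:old}
\VC_2(\QGS(p,n))\le \br(5;3,3)\le 501 .
\end{equation}
Here $\br(5;3,3)$ is the least $r$ such that every $5$-colouring of the edges of $K_{r,r}$ contains a monochromatic $K_{3,3}$. Gladkova also proved that $\VC_2(\QGS(p,n))\ge3$ for $n\ge31$ \cite[Theorem 1.8]{G}. To our knowledge these are the best previous bounds, and no other proof of \eqref{eq:old} has appeared. The model-theoretic composition lemmas of Chernikov and Hempel \cite{CH} and of Chernikov and He \cite{CHe} give a general criterion for finite $\VC_2$-dimension. They are qualitative, and we do not use them.

\subsection*{New results}

\begin{theorem}\label{thm:upper}
Let $A$ be any set of the form \eqref{eq:A}. For all $x_1,\dots,x_7,y_1,\dots,y_9\in F^n$ there is a $7\times9$ pattern that no $z\in F^n$ realises. Consequently $\VC_2(A)\le8$. In particular, $\VC_2(\QGS(p,n))\le8$ for all odd primes $p$ and all $n$.
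\end{theorem}

This implies Gladkova's theorem, because $\br(5;3,3)>10$. To see this, split one side of $K_{10,10}$ into five pairs and colour each edge by the pair it meets.

We keep two ideas from \cite{G}: to look at the first $Q_m$ whose cross terms do not vanish on the grid, and to use a fixed pattern that forces the earlier $Q_t$ to vanish. In \cite{G} these are combined with a case analysis of nine simultaneous constraints, a reduction to five colours, the Ramsey theorem, and a further induction with cases that grows a monochromatic grid. We replace all four steps by one observation about a single column (Lemma~\ref{lem:column}) and a greedy choice of signs (Lemma~\ref{lem:greedy}). The whole proof is in Section~\ref{sec:upper} and uses no outside result.

Section~\ref{sec:lower} treats the lower bound, and is not needed for Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
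For all odd primes $p$ and all $n\ge30$, we have $\VC_2(\QGS(p,n))\ge3$.
\end{theorem}

Here we follow the framework of \cite{G}, but replace its case analysis of $3\times3$ patterns by a pigeonhole argument. We do not determine the exact dimension, which for $n\ge 30$ lies between $3$ and $8$.

\section{The upper bound}\label{sec:upper}

Say that $w\in F$ \emph{fits} $+$ if $w\in\{0,1\}$, and \emph{fits} $-$ if $w\ne1$. Thus
\begin{center}
\emph{zero fits both signs, and every other element fits exactly one.}
\end{center}
A vector or matrix fits an array of signs if it does so entry by entry.

A \emph{shift} of a vector $u$ is a vector $u+(b,\dots,b)$ with $b\in F$. A sign vector \emph{excludes} $u$ if no shift of $u$ fits it. A matrix is \emph{additive} if it has the form $(a_i+b_j)$, that is, if its columns are shifts of one another.

Let $\Sigma$ be the set of seven sign vectors consisting of $(+,+,+,-)$ and the six arrangements of $(+,+,-,-)$. Each of them contains both signs.

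\begin{lemma}\label{lem:column}
Every nonconstant $u\in F^3$ is excluded by some sign vector. Every nonconstant $u\in F^4$ is excluded by a member of $\Sigma$.
\end{lemma}

\begin{proof}
If the entries of $u$ are distinct, use $(+,+,+)$ or $(+,+,+,-)$, since three distinct elements cannot all lie in $\{0,1\}$.

Otherwise $u_i=u_j\ne u_k$ for some distinct $i,j,k$. Put $+$ in position $i$ and $-$ in position $j$. A shift that fits these two signs vanishes in both positions, so its $k$th entry is $u_k-u_i\ne0$. Put in position $k$ the sign that this element does not fit. If there is a fourth position, give it the sign opposite to that of position $k$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $C$ be a nonadditive $3\times9$ matrix. There is a $3\times9$ pattern $T$, with both signs in every row, such that no matrix $(C_{ij}+a_i+b_j)$ fits $T$.
\end{lemma}

\begin{proof}
Number the columns $c_1,\dots,c_9$ of $C$ so that $c_8$ is not a shift of $c_9$. Call the vectors $a\in F^3$, taken up to shifts, \emph{candidates}. Say that column $j$ of $T$ \emph{eliminates} the candidate $a$ if it excludes $a+c_j$. We must eliminate every candidate.

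Give column $1$ the signs $(+,+,+)$. The surviving candidates are $v-c_1$ with $v\in\{0,1\}^3$. There are at most seven, since $(1,1,1)$ is a shift of $(0,0,0)$.

By Lemma~\ref{lem:column}, column $j$ can be chosen to eliminate any one prescribed candidate other than $-c_j$. So as long as at least two candidates survive, the next column can eliminate one of them. Using columns $2,\dots,7$ as needed, we are left with at most one survivor. It cannot equal both $-c_8$ and $-c_9$, so one of columns $8$ and $9$ can eliminate it.

At least one column is still unused. Give all unused columns the signs $(-,-,-)$. Then every row contains both signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $W_t(z)$ be the $7\times9$ matrix $\bigl(Q_t(x_i+y_j+z)\bigr)_{i,j}$. The function $v\mapsto Q_t(v+z)-Q_t(v)$ is affine, so
\begin{equation}\label{eq:additive}
W_t(z)-W_t(0)\text{ is additive for all $t$ and $z$.}
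\end{equation}

We build a $7\times9$ pattern $S$. Let $m$ be least such that $W_m(0)$ is not additive. Nonadditivity is witnessed by two rows, so after reordering the $x_i$ we may assume that the top three rows of $W_m(0)$ form a nonadditive matrix $C$. Let the top three rows of $S$ be the pattern $T$ given by Lemma~\ref{lem:greedy}. (If there is no such $m$, put $m=\infty$ and let $T$ be any $3\times9$ pattern with both signs in every row.) In the bottom four rows of $S$, let each column be a member of $\Sigma$, with all seven members occurring.

Suppose that $z$ realises $S$. Since $S$ contains a $+$, there is a least $t$ such that $W=W_t(z)$ is not the zero matrix. Each entry $W_{ij}$ is either zero or the first nonzero value of $Q_1,Q_2,\dots$ at $x_i+y_j+z$. Hence $W$ fits $S$.

We cannot have $t>m$, because $W_m(z)$ is nonadditive by \eqref{eq:additive}, and so is nonzero. We cannot have $t=m$, by \eqref{eq:additive} and the choice of $T$. So $t<m$, and $W=(a_i+b_j)$ is additive.

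The columns of the bottom block of $W$ are shifts of $(a_4,\dots,a_7)$, so no member of $\Sigma$ excludes this vector. By Lemma~\ref{lem:column} it is constant. Each column of the bottom block is therefore constant, with a value that fits both signs, and so is zero. It follows that $b_1=\dots=b_9$. Now each of the top three rows of $W$ is constant, with a value that fits both signs, and so is zero as well. Thus $W=0$, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $F=\F_p$ with $p$ odd.

\begin{lemma}\label{lem:three}
For every $3\times3$ pattern $S$ there are additive matrices $B_1,B_2,B_3$ with the following property. In each cell, the entries of $B_1,B_2,B_3$ are not all zero, and the first nonzero one fits the sign of that cell.
\end{lemma}

\begin{proof}
Each line below lists three shifts of one vector, with the signs that they fit. A star denotes either sign.
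\[
\begin{array}{r@{\ \text{fits}\ }l@{\qquad}r@{\ \text{fits}\ }l@{\qquad}r@{\ \text{fits}\ }l}
(1,0,0)&(+,*,*),&(0,-1,-1)&(*,-,-),&(2,1,1)&(-,+,+);\\[2pt]
(-1,0,0)&(-,*,*),&(0,1,1)&(*,+,+),&(1,2,2)&(+,-,-).
\end{array}
\]
The first line covers all sign vectors except $(-,+,-)$ and $(-,-,+)$. The second covers all except $(+,-,+)$ and $(+,+,-)$.

As $S$ has only three columns, either at most one column has exactly one $+$, or at most one column has exactly one $-$. Permute the rows so that this lone sign, if it occurs, is in row $1$. Then a single line of the display covers all three columns. This gives an additive matrix $B_1$ that fits $S$.

A column of $B_1$ either has at most one zero, or has its zeros exactly in rows $2$ and $3$. Let the corresponding column of $B_2$ be a shift of $(0,1,0)$ that fits $S$ at these positions. For a single position this is clearly possible. For rows $2$ and $3$ it is possible because every pair of signs is fitted by one of $(1,0)$, $(0,-1)$, $(2,1)$.

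Each column now has at most one cell where $B_1$ and $B_2$ both vanish. Let that column of $B_3$ be constant, equal to $1$ if there is such a cell with sign $+$, and to $-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Throughout, $t\in\{1,2,3\}$. We choose $x_1,x_2,y_1,y_2$ in turn so that $x_i^TM_ty_j=0$ for all $i,j,t$ and the twelve vectors $M_tx_i$, $M_ty_j$ are linearly independent. At each step, orthogonality leaves at least $p^{n-6}$ choices for the new vector $v$. Independence fails only if some nontrivial combination of $M_1,M_2,M_3$ maps $v$ into the span of the at most nine vectors already obtained. These combinations are invertible, so fewer than $p^3p^9<p^{n-6}$ vectors $v$ are ruled out.

Consider the map
\[
\Phi\colon\F_p^n\to\F_p^{15},\qquad
\Phi(z)=\bigl(Q_t(z),\ x_1^TM_tz,\ x_2^TM_tz,\ y_1^TM_tz,\ y_2^TM_tz\bigr)_{t=1,2,3}.
\]
A nontrivial linear combination $f$ of its coordinates is either a nonzero linear form or a quadratic polynomial with nondegenerate quadratic part. So $|\mathbb{E}_z\,e^{2\pi \mathrm{i}f(z)/p}|\le p^{-n/2}$, by the standard evaluation of Gauss sums. By Fourier inversion, each fibre of $\Phi$ has density at least
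\[
p^{-15}\bigl(1-(p^{15}-1)p^{-n/2}\bigr),
\]
which is positive for $n\ge30$. Hence $\Phi$ is onto.

Put $x_3=y_3=0$. For $1\le i,j\le3$, orthogonality gives
\[
Q_t(x_i+y_j+z)=Q_t(z)+\bigl(Q_t(x_i)+2x_i^TM_tz\bigr)+\bigl(Q_t(y_j)+2y_j^TM_tz\bigr).
\]
Every additive $3\times3$ matrix can be written as $(q+a_i+b_j)$ with $a_3=b_3=0$. Since $\Phi$ is onto, we can therefore choose $z$ so that the three matrices $\bigl(Q_t(x_i+y_j+z)\bigr)_{i,j}$ are any three prescribed additive matrices. Given a $3\times3$ pattern $S$, prescribe the matrices $B_1,B_2,B_3$ of Lemma~\ref{lem:three}. Then $z$ realises $S$.
\end{proof}

\end{document}
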